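# Monochromatic lines and flats over the quaternions: from point degrees to rank bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chromatic configuration is a finite set of points, each colored red, blue, or both, in which any two points sharing a color are collinear with a third point carrying the other color. Pretorius and Swanepoel showed that complex chromatic configurations are planar, and that a non-planar one over the quaternions would need at least 51 points. We prove that there is no non-planar one, over any division algebra of characteristic zero that is finite-dimensional over its center. With $k$ colors the rank is at most $2k-1$. We also give a sharp lower bound for the number of monochromatic lines through some point. These results come from one inequality, which bounds the rank of a configuration by a sum over the degrees of its points. A separate argument gives ordinary flats of bounded codimension, and hence large monochromatic flats, in quaternionic space.

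## 1. Introduction and statement of results

### 1.1. The Sylvester–Gallai theorem

A *configuration* over a division ring $D$ is a non-empty finite set $V$ of points in a projective space over $D$. Its *rank* is one more than the dimension of its projective span. A *line* of $V$ is a maximal collinear subset with at least two points.

Suppose that every line of $V$ has at least three points. Over $\mathbb R$, the Sylvester–Gallai theorem says that $V$ is collinear. Over $\mathbb C$ this fails for the Hesse configuration of the nine flexes of a smooth cubic. Answering a question of Serre, Kelly [Ke] proved that $V$ is nevertheless planar. Over the quaternions $\mathbb H$, Elkies, Pretorius and Swanepoel [EPS] proved that $V$ has dimension at most three.

### 1.2. Colored configurations

The Motzkin–Rabin theorem [Ch] states that a non-collinear real configuration, partitioned into red and blue points, has a monochromatic line. Pretorius and Swanepoel [PS] united this with the Sylvester–Gallai theorem by allowing a point to carry both colors. We give their definition for any number of colors.

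A configuration $V$ is *$k$-chromatic* if each $x\in V$ is given a non-empty set of colors $c(x)\subseteq\{1,\dots,k\}$ such that:

$(\ast)$ whenever two distinct points $x,y$ share a color $i$, their line contains a point $z\neq x,y$ carrying a color other than $i$.

When every point has a single color, $(\ast)$ says that there is no monochromatic line. When $k=2$ and every point has both colors, it says that there is no two-point line.

Using Hirzebruch's inequality, Pretorius and Swanepoel proved that complex $2$-chromatic configurations are planar [PS, Theorem 2]. Over $\mathbb H$ they proved only that a non-planar example must have at least 51 points [PS, Theorem 3]. This left the following question.

**Problem 1.1.** Is there a non-planar $2$-chromatic configuration over the quaternions? In particular, can a red–blue set spanning quaternionic three-space have no monochromatic line?

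Our first result answers both parts in the negative. From now on, $D$ is a division ring of characteristic zero that is finite-dimensional over its center, such as $\mathbb R$, $\mathbb C$ or $\mathbb H$.

**Theorem 1.2.** *Every $2$-chromatic configuration over $D$ lies in a plane.*

The Hesse configuration, with all points bicolored, shows that this is best possible over $\mathbb H$.

### 1.3. More colors

Shannon [Sh1] proved that a real configuration partitioned into $k$ colors, with no monochromatic line, has rank at most $k$. Dvir and Tessier-Lavigne [DT] obtained a bound that is valid over $\mathbb C$ and exponential in $k$. Theorem 1.2 is the case $k=2$ of the next result.

**Theorem 1.3.** *Every $k$-chromatic configuration over $D$ has rank at most $2k-1$.*

For partitions, there is also a quantitative statement.

**Theorem 1.4.** *Let $V=V_1\sqcup\dots\sqcup V_k$ be a configuration of rank $r$ over $D$, partitioned into non-empty color classes. For some $i$, there is a point of $V_i$ lying on at least*
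$$\Big(1-\frac{2k}{r}\Big)|V_i|+1$$
*monochromatic lines. Whenever $2k$ divides $r$, this is best possible, even for arbitrarily large real configurations.*

### 1.4. Degrees and rank

The *degree* $d(x)$ of a point $x\in V$ is the number of lines of $V$ through $x$. The three theorems above are deduced in §4 from the following inequality, which involves no colors.

**Theorem 1.5.** *For every configuration $V$ of $n$ points over $D$,*
$$\operatorname{rank}V\;\le\;\sum_{x\in V}\frac{2}{n+1-d(x)}. \tag{1}$$

Equality holds for many configurations, including the Hesse configuration and the root systems of type $A$; see Example 3.4. Each point enters (1) through its own degree. This is what lets us treat color classes of very different sizes at no cost.

### 1.5. Flats of higher rank

A *flat* of $V$ is its intersection with a projective subspace. A flat is *ordinary* if deleting one of its points lowers its rank. Hansen [Ha] proved that every real configuration of rank at least three has an ordinary hyperplane. Over $\mathbb C$, Geelen and Kroeker [GK] showed that rank $4(j-1)$ forces an ordinary flat of rank $j$. Their method, combined with [EPS], gives $5(j-1)$ over $\mathbb H$. We show that the codimension can be kept bounded.

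**Theorem 1.6.** *Let $j\ge2$. Every quaternionic configuration of rank at least $j+5$ has an ordinary flat of rank $j$.*

**Corollary 1.7.** *Let $a,b\ge0$. A quaternionic configuration of rank at least $a+6b+1$, partitioned into red and blue points, has a red flat of rank $a+1$ or a blue flat of rank $b+1$.*

Over $\mathbb R$, Borwein and Edelstein [BE] conjectured that rank $a+b+1$ suffices. We do not settle that conjecture.

### 1.6. Discussion

Scaling was brought to Sylvester–Gallai problems by Barak, Dvir, Wigderson and Yehudayoff [BDWY], who also proved a robust two-color theorem. The method was sharpened by Dvir, Saraf and Wigderson [DSW].

The closest earlier work to ours is that of Dvir, Garg, Oliveira and Solymosi [DGOS], who extended the method to matrices with block entries. Their bound for subspace arrangements already implies the uncolored case of Theorem 1.2, in which there is no two-point line, and we do not claim that case as new. In a chromatic configuration, however, lines joining points of different colors may have only two points. A bound depending on the least proportion of points joined to a given point by longer lines then no longer gives planarity.

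Theorem 1.5 implies that some point has degree at least $(1-2/r)n+1$. In the plane over $\mathbb R$ or $\mathbb C$, this is the weak Dirac bound derived from Hirzebruch-type inequalities by Han [Hn]. Degree bounds in all complex dimensions are given by Kroeker and Lund [KL], and Dvir [Dv] bounds dimension in terms of a graph of pairs lying on long lines. The step from an extreme degree to the sum (1) is analogous to the step from Turán's theorem to the Caro–Wei inequality.

Our scaling lemma is an instance of the capacity argument of Gurvits [Gu], used in this subject in [DGOS]. We choose the weights in that argument so that the error terms cancel at each point separately. In §5, the choice of an extreme hyperplane descends from Steinberg's proof of the Sylvester–Gallai theorem [St], and from its iterations in [Ha, Sh2]. Reducing a quaternionic incidence question to inequalities between lengths is in the spirit of [EPS].

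### 1.7. Conclusion

For $k\ge3$ we do not know the best bound in Theorem 1.3. Example 4.2 gives rank $\lfloor 3k/2\rfloor$, and we know nothing larger.

**Conjecture 1.8.** Every $k$-chromatic configuration over $\mathbb H$ has rank at most $\lfloor 3k/2\rfloor$.

We also leave open the question in [PS] of whether the Motzkin–Rabin theorem holds in the complex plane.

### 1.8. Organization of the paper

In §2 we replace points over $D$ by complex subspaces. In §3 we prove Theorem 1.5, and in §4 we deduce Theorems 1.2–1.4. Section 5, which is independent of the others, proves Theorem 1.6 and Corollary 1.7.

## 2. Configurations and subspace arrangements

In this section we pass to complex linear algebra and record a fact about positive operators.

### 2.1. Complexification

Points over $D$ are one-dimensional subspaces of a right $D$-vector space.

**Lemma 2.1.** *Let $V$ be a configuration over $D$. There are an integer $\ell\ge1$ and subspaces $W_x$, $x\in V$, of a complex vector space such that*
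$$\dim_{\mathbb C}\sum_{x\in X}W_x=\ell\cdot\operatorname{rank}X\qquad\text{for all }X\subseteq V.$$

*Proof.* Choose a basis of $D$ over its center that contains $1$, and choose homogeneous coordinates for the points of $V$. Let $K$ be the subfield of the center generated by the structure constants of this basis and by the coefficients of those coordinates.

The $K$-span $D_0$ of the basis is a finite-dimensional $K$-algebra without zero divisors, hence a division ring. It contains all the coordinates. By Gaussian elimination, ranks are the same over $D_0$ as over $D$.

Since $K$ is finitely generated of characteristic zero, it embeds in $\mathbb C$. If $v_x$ is the coordinate vector of $x$, take $W_x=(v_xD_0)\otimes_K\mathbb C$ and $\ell=\dim_KD_0$. ∎

### 2.2. Positive operators

For Hermitian operators, $S\ge T$ means that $S-T$ is positive semidefinite.

**Lemma 2.2.** *Let $S$ be positive definite on a Hermitian space $U$, let $M$ be positive definite on $\mathbb C^\ell$, and let $A\colon\mathbb C^\ell\to U$ be linear. Then*
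$$S\ge AMA^*\iff A^*S^{-1}A\le M^{-1}.$$

*Proof.* Put $T=S^{-1/2}AM^{1/2}$. The two conditions read $TT^*\le I$ and $T^*T\le I$. Each says that $T$ has operator norm at most one. ∎

## 3. Scaling and the degree inequality

We now prove Theorem 1.5. We first balance the subspaces along the lines through each point, and then estimate that point's contribution to the total dimension.

### 3.1. Frames

Take subspaces $W_x$ as in Lemma 2.1, put $W=\sum_xW_x$, and fix a Hermitian inner product on $W$. For a line $L$, put $W_L=\sum_{x\in L}W_x$. Then $W_L=W_x\oplus W_y$ for any two distinct $x,y\in L$.

A *frame* is a family of linear maps $A_x\colon\mathbb C^\ell\to W$ with images $W_x$. Given a frame, set
$$S=\sum_{x\in V}A_xA_x^*,\qquad S_L=\sum_{x\in L}A_xA_x^*.$$
The operator $S$ is positive definite on $W$. The operator $S_L$ is positive definite on $W_L$ and vanishes on $W_L^\perp$. Its inverse and determinant are always taken on $W_L$.

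For $x\in L$, define positive definite $\ell\times\ell$ matrices
$$Q_x=A_x^*S^{-1}A_x,\qquad Q_{L,x}=A_x^*S_L^{-1}A_x.$$
Since $S_L\ge A_xA_x^*$, Lemma 2.2 gives $Q_{L,x}\le I$. Moreover,
$$\sum_{x\in V}\operatorname{tr}Q_x=\operatorname{tr}(S^{-1}S)=\ell\cdot\operatorname{rank}V. \tag{2}$$

### 3.2. Nearly balanced frames

The *defect* of a frame at $x$ is the Hermitian matrix
$$E_x=\sum_{L\ni x}|L|^2\Big(Q_{L,x}-\frac{2}{|L|}I\Big).$$
We write $\|\cdot\|$ for the Frobenius norm.

**Lemma 3.1.** *For every $\varepsilon>0$, there is a frame with $\|E_x\|\le\varepsilon$ for all $x\in V$.*

*Proof.* Consider the following function of the frame:
$$f=\sum_L|L|^2\Big(\log\det S_L-\frac{2}{|L|}\sum_{x\in L}\log\det A_x^*A_x\Big).$$
For distinct $x,y\in L$ we have $S_L\ge A_xA_x^*+A_yA_y^*$. Hence
$$\det S_L\ge\det\big([A_x\;A_y]^*[A_x\;A_y]\big)=\gamma_{xy}\det(A_x^*A_x)\det(A_y^*A_y),$$
where $\gamma_{xy}>0$ depends only on $W_x$ and $W_y$. Take logarithms and average over the pairs in $L$. Each point lies in a fraction $2/|L|$ of these pairs, so $f$ is bounded below.

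Let $0<\eta\le1$, and choose a frame with $f\le\inf f+\eta^2$. Fix $x$ with $E_x\ne0$, put $H=-E_x/\|E_x\|$, and replace $A_x$ by $A_xe^{\eta H/2}$. This changes $\log\det A_x^*A_x$ by $\eta\operatorname{tr}H$. For each $L\ni x$, it adds $A_x(e^{\eta H}-I)A_x^*$ to $S_L$. By concavity of $\log\det$, the change in $\log\det S_L$ is at most
$$\operatorname{tr}\big(Q_{L,x}(e^{\eta H}-I)\big)\le\eta\operatorname{tr}(Q_{L,x}H)+\eta^2.$$
Here we used $e^u\le1+u+u^2$ for $|u|\le1$, together with $0\le Q_{L,x}\le I$ and $\operatorname{tr}H^2=1$.

With $C=\sum_L|L|^2$, the change in $f$ is therefore at most
$$\eta\operatorname{tr}(E_xH)+C\eta^2=-\eta\|E_x\|+C\eta^2.$$
By the choice of frame, it is at least $-\eta^2$. Thus $\|E_x\|\le(C+1)\eta$ for every $x$, and it remains to take $\eta$ small. ∎

### 3.3. The contribution of a point

The next lemma is a form of the superadditivity of Schur complements. It is where we use that two points lie on only one line.

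**Lemma 3.2.** *For every frame and every $x\in V$, we have $Q_x\le M_x^{-1}$, where*
$$M_x=I+\sum_{L\ni x}\big(Q_{L,x}^{-1}-I\big).$$

*Proof.* Note that $M_x\ge I$, since $Q_{L,x}\le I$. Lemma 2.2, applied on $W_L$ with $M=Q_{L,x}^{-1}$, gives $S_L\ge A_xQ_{L,x}^{-1}A_x^*$. Both sides vanish on $W_L^\perp$, so this holds on $W$.

The lines through $x$ partition $V\setminus\{x\}$. Consequently,
$$S=A_xA_x^*+\sum_{L\ni x}(S_L-A_xA_x^*)\ge A_xM_xA_x^*.$$
A second application of Lemma 2.2 finishes the proof. ∎

**Lemma 3.3.** *For every frame and every $x\in V$,*
$$M_x\ge\frac{n+1-d(x)}{2}\,I-\frac14E_x.$$

*Proof.* For real $s$ and $q>0$ we have $q^{-1}\ge2s-s^2q$. Apply this to the eigenvalues of $Q_{L,x}$, with $s=|L|/2$, to get
$$Q_{L,x}^{-1}-I\ge\frac{|L|-2}{2}\,I-\frac{|L|^2}{4}\Big(Q_{L,x}-\frac2{|L|}I\Big).$$
Now sum over the lines through $x$, using
$$\sum_{L\ni x}(|L|-2)=n-1-d(x). \tag{3}$$
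∎

*Proof of Theorem 1.5.* Let $0<\varepsilon<1$ and take a frame as in Lemma 3.1. Then $E_x\le\varepsilon I$. Also $n+1-d(x)\ge2$. By (2) and Lemmas 3.2 and 3.3,
$$\operatorname{rank}V\le\sum_{x\in V}\Big(\frac{n+1-d(x)}{2}-\frac\varepsilon4\Big)^{-1}.$$
Letting $\varepsilon\to0$ gives (1). ∎

**Example 3.4.** Equality holds in (1) for a single point and for any collinear set. It holds for the Hesse configuration, where $n=9$ and $d(x)=4$. It holds for the $\binom s2$ points $[e_i-e_j]$, $1\le i<j\le s$, which have rank $s-1$ and satisfy $n+1-d(x)=s$. Both sides of (1) are additive when configurations are placed in independent subspaces.

## 4. From degrees to colors

We show in this section that each color contributes less than $2$ to the right side of (1).

### 4.1. Sharing a point among its colors

Let $V$ be $k$-chromatic. Put $\pi_x(i)=1/|c(x)|$ if $i\in c(x)$, and $\pi_x(i)=0$ otherwise. Define
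$$K(x,y)=\sum_{i=1}^k\pi_x(i)\pi_y(i).$$
Call a point *mixed* if it has at least two colors. Then $K(x,y)\le1$ always, and $K(x,y)\le1/2$ if either point is mixed.

**Lemma 4.1.** *For every line $L$ and every $x\in L$,*
$$\sum_{y\in L\setminus\{x\}}K(x,y)\le|L|-2.$$

*Proof.* The sum has $|L|-1$ terms, each at most $1$. If some point of $L$ shares no color with $x$, one term vanishes and we are done. Assume, then, that every point of $L$ shares a color with $x$. By $(\ast)$, we have $|L|\ge3$.

If $x$ is mixed, the sum is at most $(|L|-1)/2\le|L|-2$.

If $c(x)=\{i\}$, every point of $L$ has color $i$. Condition $(\ast)$ gives a point $z\in L$ with another color, so $z$ is mixed. Applied to the pair $x,z$, it gives a second mixed point $z'\in L$. The terms for $z$ and $z'$ are each at most $1/2$, and the inequality follows. ∎

*Proof of Theorems 1.2 and 1.3.* We may assume that every color is used. Set
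$$n_i=\sum_{y\in V}\pi_y(i)>0,\qquad s_x=\sum_{y\in V}K(x,y)=\sum_{i=1}^k\pi_x(i)\,n_i>0.$$
By Lemma 4.1, formula (3), and $K(x,x)\le1$, we have $s_x\le n-d(x)$. Theorem 1.5 and the convexity of $t\mapsto1/t$ now give
$$\operatorname{rank}V\le\sum_x\frac2{s_x+1}<\sum_x\frac2{s_x}\le2\sum_x\sum_i\frac{\pi_x(i)}{n_i}=2k.$$
The rank is an integer, so it is at most $2k-1$. For $k=2$, this says that $V$ lies in a plane. ∎

**Example 4.2.** Place $\lfloor k/2\rfloor$ Hesse configurations in independent planes, and give every point of the $j$-th copy the colors $2j-1$ and $2j$. If $k$ is odd, add one independent point of color $k$. The result is a complex $k$-chromatic configuration of rank $\lfloor3k/2\rfloor$.

### 4.2. Counting monochromatic lines

*Proof of Theorem 1.4.* Let $\mu(x)$ be the number of monochromatic lines through $x\in V_i$. Every other line through $x$ contains a point of $V\setminus V_i$, and different lines contain different such points. Hence
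$$n+1-d(x)\ge|V_i|+1-\mu(x).$$
If the theorem failed, the right side would exceed $2k|V_i|/r$ for all $i$ and all $x\in V_i$. Then (1) would give
$$r<\sum_{i=1}^k\sum_{x\in V_i}\frac{r}{k|V_i|}=r,$$
a contradiction.

For sharpness, let $r=2kj$. Take $kj$ independent real lines with $m\ge2$ points on each, and assign $j$ of these lines to each color. Then $|V_i|=jm$, and every point lies on exactly $(j-1)m+1=(1-2k/r)|V_i|+1$ monochromatic lines. ∎

## 5. Ordinary and monochromatic flats

For the rest of the paper, $V$ is a configuration of rank $r$ over $\mathbb H$, and $W$ is the right vector space it spans. A subspace of $W$ is *spanned* if it is the span of a subset of $V$.

### 5.1. A Euclidean lemma

**Lemma 5.1.** *Let $t,c_1,\dots,c_s\in\mathbb R^d$, and put $t_J=t-\sum_{h\in J}c_h$ for $J\subseteq\{1,\dots,s\}$. Suppose that every $t_J$ is non-zero, and that*
$$|t_J-c_i|\le|c_i|\qquad\text{whenever }J\subseteq\{1,\dots,i-1\}.$$
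*Then $s\le d+1$.*

*Proof.* We may assume $s\ge3$. Let $Z_i$ be the convex hull of the $t_J$ with $J\subseteq\{1,\dots,i\}$. It contains both $Z_{i-1}$ and $Z_{i-1}-c_i$. By hypothesis, $Z_{i-1}$ lies in the ball with center $c_i$ and radius $|c_i|$. Therefore
$$\langle u,c_i\rangle\ge\tfrac12|u|^2\quad\text{and}\quad\langle u,c_i\rangle>0\qquad\text{for all }u\in Z_{i-1}. \tag{4}$$
The strict inequality holds because it holds at the non-zero points $t_J$ generating $Z_{i-1}$.

Define $u_i\in Z_i$ by
$$u_1=t,\qquad u_2=t-c_1-c_2,\qquad u_i=\tfrac12(u_1+u_2)-c_i\quad(i\ge3).$$
We claim that $\langle u_i,u_h\rangle\le0$ for $h<i$. For $i=2$ this follows from (4), applied to $t$ with $c_1$ and with $c_2$. For $i\ge3$, induction gives $\langle u_1+u_2,u_h\rangle\le|u_h|^2$, while (4) gives $\langle c_i,u_h\rangle\ge|u_h|^2/2$. This proves the claim.

Suppose that $u_1,\dots,u_{s-1}$ satisfy a linear relation. Write it as $\sum\alpha_hu_h=\sum\beta_hu_h$, with non-negative coefficients and disjoint supports. By the claim, the inner product of the two sides is at most zero, so both sides vanish. Pairing with $c_s$ and using (4) shows that all coefficients vanish. Hence $s-1\le d$. ∎

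### 5.2. An extremal basis

**Lemma 5.2.** *There is a basis $b_1,\dots,b_r$ of $W$, representing points of $V$, with the following property. Put $F_m=\operatorname{span}(b_1,\dots,b_m)$ and $w_m=b_1+\dots+b_m$. If $F$ is a spanned hyperplane of $F_m$ not containing $b_m$, and $w_m\equiv b_m\lambda \pmod F$, then $0<|\lambda|\le1$.*

*Proof.* Put $F_r=W$, and choose $w_r$ outside the finitely many proper spanned subspaces. Suppose we have a spanned subspace $F_m$ of dimension $m\ge1$, and a vector $w_m\in F_m$ lying in none of its proper spanned subspaces.

Choose $b\in F_m$ representing a point of $V$. For each spanned hyperplane $F$ of $F_m$ not containing $b$, write $w_m\equiv b\lambda(F)\pmod F$. Then $\lambda(F)\ne0$. Let $F_{m-1}$ maximize $|\lambda(F)|$, and set
$$b_m=b\lambda(F_{m-1}),\qquad w_{m-1}=w_m-b_m\in F_{m-1}.$$
The quaternionic norm is multiplicative, so the required inequality holds at level $m$.

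If $w_{m-1}$ lay in a proper spanned subspace of $F_{m-1}$, adjoining $b_m$ would put $w_m$ in a proper spanned subspace of $F_m$. The construction therefore continues down to $F_0=0$ and $w_0=0$. ∎

### 5.3. Isolating a point

*Proof of Theorem 1.6.* We use coordinates in the basis of Lemma 5.2. The *height* of a non-zero vector is the index of its last non-zero coordinate.

We choose indices $j_1,j_2,\dots$ recursively. Given $j_1,\dots,j_{i-1}$, consider the points of $V$ other than $[b_1]$ whose first coordinate is non-zero and whose coordinates at $j_1,\dots,j_{i-1}$ vanish. If there are none, stop. Otherwise, represent one of least height by a vector $v_i$, and call that height $j_i$. Scale $v_i$ so that its $j_i$-th coordinate is $1$, and let $c_i\ne0$ be its first coordinate.

The set of candidates shrinks at each step, so we obtain indices $2\le j_1<\dots<j_s$. The coordinate of $v_i$ at $j_h$ vanishes for every $h\ne i$.

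Let $X$ be the set of points of $V$ whose coordinates at $j_1,\dots,j_s$ vanish. This is a flat of rank $r-s$, and $[b_1]$ is its only point with non-zero first coordinate. Thus $X$ is ordinary. We show that $s\le5$.

Fix $i\le s$ and $J\subseteq\{1,\dots,i-1\}$. In the list $b_2,\dots,b_{j_i}$, replace $b_{j_h}$ by $v_h$ for every $h\in J\cup\{i\}$. The resulting vectors have heights $2,\dots,j_i$, so they span a hyperplane $F$ of $F_{j_i}$ that does not contain $b_1$. Modulo $F$, we have $b_{j_h}\equiv-b_1c_h$ for $h\in J\cup\{i\}$, and the other vectors in the original list vanish. In particular, $b_{j_i}\notin F$. With $t_J=1-\sum_{h\in J}c_h$, we get
$$w_{j_i}\equiv b_1(t_J-c_i)\equiv b_{j_i}\,c_i^{-1}(c_i-t_J)\pmod F.$$
Lemma 5.2 now gives $0<|t_J-c_i|\le|c_i|$.

The first inequality says that $t_{J\cup\{i\}}\ne0$. Since also $t_\emptyset=1$, Lemma 5.1 applies in $\mathbb H=\mathbb R^4$ and yields $s\le5$.

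Hence $X$ has rank at least $r-5\ge j$. Any flat of rank $j-1$ in $X\setminus\{[b_1]\}$, together with $[b_1]$, is an ordinary flat of rank $j$. ∎

### 5.4. Monochromatic flats

The passage from ordinary flats to independent flats is the standard induction of Bonnice and Edelstein; see [GK].

*Proof of Corollary 1.7.* We first show that rank $r\ge6b+1$ forces a flat consisting of $b+1$ independent points. For $b=0$ this is clear. For $b\ge1$, Theorem 1.6 gives a flat $G\cup\{x\}$ of rank $r-5$, where $G$ is a flat of rank $r-6\ge6(b-1)+1$. By induction, $G$ contains a flat of $b$ independent points, and adjoining $x$ gives the required flat.

Now let $R$ be a maximal red flat, possibly empty. If its rank exceeds $a$, we are done. Otherwise, project $V\setminus R$ from the span of $R$. The image $V'$ has rank at least $6b+1$. Every point of $V'$ has a blue preimage, since an entirely red fiber would enlarge $R$ to a bigger red flat.

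Choose a flat of $b+1$ independent points in $V'$, and a blue preimage of each. The span of these preimages is disjoint from the span of $R$ and projects injectively. It therefore contains no further point of $V$. This is a blue flat of rank $b+1$. ∎
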